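\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{dfn}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Dynamic Non-Bayesian Persuasion:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When is a second round of evidence worthless to a sender? \cite{kobayashi} shows that it is worthless in every persuasion environment exactly when the receiver's updating rule is divisible. We give a short proof in which one explicit bet replaces the duality argument. The proof dispenses with the axiom of prior independence under certainty, and it needs only one more action than there are states. We also make explicit a continuity condition that the original proof uses and without which the statement fails.
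\end{abstract}

\section{Introduction}

A sender who designs evidence can often decide when to release it as well. Against a Bayesian receiver who acts once, this freedom has no value, since two experiments can be merged into one. People depart from Bayes' rule in systematic ways, however \citep{benjamin}, and a receiver who distorts her belief after each signal may respond differently to the merged experiment. For which updating rules can the analyst still ignore timing?

The main theorem of \cite{kobayashi} gives the answer.\footnote{Numbered results of \cite{kobayashi} refer to the 2026 revision of that paper. The main theorem is its Theorem 1.} Among regular rules that satisfy an axiom called prior independence under certainty, static and dynamic persuasion have equal value in all environments if and only if the rule is \textit{divisible} in the sense of \cite{cripps}. The proof rests on nine lemmas. Its harder direction separates convex sets in a space of signed measures, solves a functional equation to obtain divisibility up to a stochastic matrix, and invokes the axiom to remove the matrix.

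This paper proves the characterization directly (Theorem \ref{thm:main}). If divisibility fails, some pair of signals leads the receiver to a belief $b$ that a single signal with the same content would not produce. A single signal can then produce $b$ only with a different Bayesian posterior, if at all. We offer the receiver an action that she takes only at beliefs close to $b$, and let that action pay the sender a bet on the state. The bet is favorable when the receiver arrives by the two signals and unfavorable whenever she arrives by one. The only analytic facts needed are that continuous maps preserve compactness and that continuous functions attain their minima on compact sets.

The argument also strengthens the theorem. Prior independence under certainty is never used, and the environment in which timing matters has only one more action than there are states.

One hypothesis needs care. The regularity conditions in \cite{kobayashi} restrict updating only from full-support priors, but the proof there also uses continuity at priors without full support. We state that condition explicitly and use it at the same point. Section \ref{sec:boundary} shows that, without it, divisibility does not imply indifference, while all the other implications remain true.

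\textit{Related Literature}.
The static model is that of \cite{declippel}, who extend \cite{kg} to receivers who distort Bayesian posteriors. The two-step model and the characterization are due to \cite{kobayashi}. From that paper we also take the perturbation in Lemma \ref{lem:boundary} and the scoring rule in Section \ref{sec:independent}. Working with likelihoods instead of posteriors follows \cite{cripps}.

\citet[Corollary 6]{yang} derive a related characterization from their theory of integral stochastic orders. Their designer's objective may be a general function of the two players' beliefs. An expected-utility sender has fewer objectives, so their result does not by itself give the necessity of divisibility here. \cite{azrieli} construct profitable sequential strategies in several classic environments, for receivers who never rule out a state. They point out that both general characterizations rely on abstract duality. Our construction covers every regular rule that is not divisible, with an environment tailored to the rule.

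The ideas behind the bet are old. Betting against an updating rule is the diachronic Dutch book of Lewis, reported by \cite{teller}, although our sender gains only in expectation. Comparing a belief with the distribution of the state given that belief is the calibration criterion discussed by \cite{dawid}. \cite{whitmeyer} likewise designs decision problems that expose a distortion at particular beliefs, in order to characterize Blackwell-monotone rules.

\section{Framework}

We use the model of \cite{kobayashi}, written in terms of likelihood vectors.

\subsection{Environment}

Fix a finite state space $\Theta$ with $|\Theta|\geq 2$; our results hold for each such $\Theta$ separately. Write $\Delta(\Theta)$ for the set of beliefs, $\Delta^\circ(\Theta)$ for those with full support, $\Theta_x$ for the support of $x$, and $\delta_\theta$ for the point mass at $\theta$. Vectors in $\mathbb{R}^\Theta$ are multiplied and divided coordinatewise, $\langle\cdot,\cdot\rangle$ is the inner product, and $\one$ is the vector of ones.

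A \textbf{persuasion environment} $(\Theta,p,A,u,v)$ specifies a common prior $p\in\Delta^\circ(\Theta)$, a compact metrizable action set $A$, and continuous utilities $u,v:A\times\Theta\to\mathbb{R}$ for the receiver and the sender. At belief $b$, the receiver takes an action $\hat a(b)$ that maximizes her expected utility.\footnote{The proof of Theorem \ref{thm:main} works for any tie-breaking rule that depends only on the two players' beliefs, including the one that favors the sender.} A sender with belief $r$ then expects
\[
  \hat v(r,b):=\sum_{\theta\in\Theta} r(\theta)\,v(\hat a(b),\theta).
\]

\subsection{Static persuasion}

Signals lie in a sufficiently large finite set $S$; for us $|S|\geq|\Theta|+1$ is enough. An experiment is a family of \textbf{likelihoods} $\ell_s\in\mathbb{R}_+^\Theta$, $s\in S$, that sum to $\one$, where $\ell_s(\theta)$ is the probability of signal $s$ in state $\theta$. We list only the nonzero likelihoods. Thus $(\one)$ is the uninformative experiment and $(\delta_\theta)_{\theta\in\Theta}$ is the fully revealing one.

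The sender follows Bayes' rule. The receiver follows a \textbf{distortion rule} $D=(D_x)_{x\in\Delta(\Theta)}$, with $D_x:\Delta(\Theta_x)\to\Delta(\Theta)$. A signal with likelihood $\ell$ moves her from belief $x$ to
\[
  U(x,\ell):=D_x\left(\frac{x\ell}{\langle x,\ell\rangle}\right),
\]
provided $\langle x,\ell\rangle>0$. Multiplying $\ell$ by a positive number does not change $U(x,\ell)$.

\begin{ex}\label{ex:rules}
Under the \textbf{$\alpha$--$\beta$ rule} of \cite{grether}, with $\alpha,\beta>0$, the belief $U(x,\ell)$ is proportional to $x^\alpha\ell^\beta$. Under \textbf{linear underreaction}, with $\lambda\in(0,1)$, it equals $\lambda x\ell/\langle x,\ell\rangle+(1-\lambda)x$.
\end{ex}

As in \cite{declippel}, the set of sender payoffs from a single experiment is
\begin{equation}\label{eqn:static}
  \mathcal{V}^1(p,D)=\Bigl\{\sum_i\pi_i\,\hat v\bigl(r_i,D_p(r_i)\bigr):\ \sum_i\pi_ir_i=p\Bigr\},
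\end{equation}
where the sums range over finite convex combinations of beliefs. Indeed, every experiment yields such a combination. Conversely, the points $\bigl(r_i,\hat v(r_i,D_p(r_i))\bigr)$ lie in an affine space of dimension $|\Theta|$, so Carath\'eodory's theorem reduces any combination to at most $|\Theta|+1$ terms. The likelihoods $\pi_ir_i/p$ then implement it.

\subsection{Dynamic persuasion}

A \textbf{dynamic strategy} consists of a first experiment and, for each of its signals, a second experiment. The receiver updates after each signal and acts at the end. A \textbf{history} is a pair of signals that has positive probability. If their likelihoods are $k$ and $\ell$, that probability is $\langle p,k\ell\rangle$, and the final beliefs of the sender and the receiver are
\[
  r=\frac{pk\ell}{\langle p,k\ell\rangle}
  \qquad\text{and}\qquad
  b=U\bigl(U(p,k),\ell\bigr).
\]
The first condition of Definition \ref{dfn:regular} below ensures that $b$ is well defined. The strategy pays the sender the expectation of $\hat v(r,b)$, and $\mathcal{V}^2(p,D)$ is the set of all such payoffs.

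\section{Motivating Example: A Bet against Grether's Rule}

Let $\Theta=\{0,1\}$ and suppose the receiver uses Grether's rule with $\alpha=2$ and $\beta=1$. At each step she squares her prior odds and multiplies by the likelihood ratio. In the judge-prosecutor environment, a second step is of no use against this receiver \citep[Proposition 1]{kobayashi}.

Consider instead a uniform prior, $A=\{0,1\}$, and
\[
  u(a,\theta)=a\left(\theta-\tfrac34\right),\qquad v(a,\theta)=a\left(\tfrac34-\theta\right).
\]
From the uniform prior, the receiver's first update is Bayesian. After a single experiment she therefore takes action $1$ only if state $1$ has probability at least $3/4$, and the sender earns at most zero.

Now let the first signal match the state with probability $2/3$, and let the second be uninformative. After a high first signal, the receiver's odds move to $2$ and then to $4$. She believes $4/5$ and takes action $1$, although state $1$ has probability $2/3$. After a low signal she takes action $0$. The sender earns $\frac12\left(\frac34-\frac23\right)>0$.

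The gain arises because the receiver's belief $4/5$ corresponds to different true odds in the two games. The general proof exploits the same discrepancy.

\section{Characterization Result}

We begin with the regularity conditions of \cite{kobayashi}.

\begin{dfn}\label{dfn:regular}
Call $D$ \textbf{regular} when the following hold.
\begin{enumerate}
  \item \textbf{Non-decreasing support}: $\Theta_q\subseteq\Theta_{D_p(q)}$ whenever $p$ has full support.
  \item \textbf{Continuity}: $D_p(q)$ is continuous in $(p,q)\in\Delta^\circ(\Theta)\times\Delta(\Theta)$.
  \item \textbf{Injectivity}: $D_p$ is injective whenever $p$ has full support.
\end{enumerate}
\end{dfn}

The receiver may enter the second step with a belief that lacks full support, and regularity is silent about how she updates from there. The next condition fills this gap.

\begin{dfn}\label{dfn:continuous}
Call $D$ \textbf{continuous in the prior} when, for each $\ell\in\mathbb{R}_+^\Theta$, the map $x\mapsto U(x,\ell)$ is continuous on $\{x\in\Delta(\Theta):\langle x,\ell\rangle>0\}$.
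\end{dfn}

This is the continuity invoked in the proof of Lemma 3 of \cite{kobayashi}, where the first experiment is perturbed and the receiver's final beliefs are asserted to converge. Both rules in Example \ref{ex:rules} are regular and continuous in the prior.

\begin{dfn}\label{dfn:divisible}
A regular rule $D$ is \textbf{divisible} when
\begin{equation}\label{eqn:divisible}
  U\bigl(U(p,k),\ell\bigr)=U(p,k\ell)
\end{equation}
for all $p\in\Delta^\circ(\Theta)$ and all strictly positive $k,\ell\in\mathbb{R}^\Theta$.
\end{dfn}

Up to scale, any such $k$ and $\ell$ equal $q/p$ and $r/q$ for full-support beliefs $q$ and $r$. With this substitution, \eqref{eqn:divisible} is the equation $D^{II}_q(r;p)=D_p(r)$ that defines divisibility in \cite{kobayashi}.

\begin{thm}\label{thm:main}
For a rule $D$ that is regular and continuous in the prior, these statements are equivalent:
\begin{enumerate}
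  \item $D$ is divisible.
  \item $\mathcal{V}^1(p,D)=\mathcal{V}^2(p,D)$ in every persuasion environment.
  \item $\sup\mathcal{V}^1(p,D)=\sup\mathcal{V}^2(p,D)$ in every persuasion environment.
\end{enumerate}
Moreover, for any regular rule that is not divisible, $\sup\mathcal{V}^1(p,D)<\sup\mathcal{V}^2(p,D)$ in some environment with $|\Theta|+1$ actions.
\end{thm}

\textit{Proof Sketch}. Under divisibility, the receiver's final belief is $D_p(r)$ whenever the sender's is $r$, so the two games offer the same payoffs. The converse rests on the following lemma.

\begin{lem}\label{lem:bet}
Let $D$ be regular, and fix a full-support prior $p$ and a dynamic strategy. Let $b$ be a final belief of the receiver that occurs with positive probability, and let $r$ be the distribution of the state conditional on her final belief being $b$. If $b\neq D_p(r)$, there is an environment with prior $p$ and $|\Theta|+1$ actions in which this strategy gives the sender a positive payoff and no single experiment does.
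\end{lem}

A violation of \eqref{eqn:divisible} supplies one history with $b\neq D_p(r)$. Injectivity lets us complete it to a strategy in which no history with a different Bayesian posterior ends at $b$, and Lemma \ref{lem:bet} applies. The full proof is in Appendix \ref{app:proofs}.

\vspace{\baselineskip}
\cite{kobayashi} also assumes \textbf{prior independence under certainty}: $D_{D_p(q)}(\delta_\theta)=D_p(\delta_\theta)$ for all states $\theta$ and full-support $p,q$. This is the limit of \eqref{eqn:divisible} as $\ell\to\delta_\theta$, so it follows from any of the three statements and need not be assumed. In particular, Theorem \ref{thm:main} covers linear underreaction, which violates the axiom and hence lets the sender gain from a second step in some environment.

\section{Discussion}

The proof of Theorem \ref{thm:main} does not depend on this section.

\subsection{Continuity in the Prior}\label{sec:boundary}

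Some restriction on updating from beliefs without full support is unavoidable. Let $\Theta=\{0,1\}$, let the receiver be Bayesian at every full-support prior, and set $D_{\delta_0}(\delta_0)=D_{\delta_1}(\delta_1)=\delta_1$. This rule is regular, divisible, and prior independent under certainty, because those conditions involve only full-support priors. Take $p(1)=1/4$, $A=\{0,1\}$, $u(a,\theta)=-|a-\theta|$, and $v(a,\theta)=a$. One experiment induces action $1$ with probability at most $1/2$. Full revelation followed by an uninformative experiment induces it with certainty. So statement 1 implies neither 2 nor 3 under the hypotheses printed in \cite{kobayashi}, if they are read literally.

All the other implications hold under regularity alone. The appendix shows this for $2\implies3\implies1$. For $3\implies2$, fix a dynamic strategy and let $r_b$ be the distribution of the state given the receiver's final belief $b$. By statement 3 and Lemma \ref{lem:bet}, $b=D_p(r_b)$ for every $b$ that occurs. Grouping histories by $b$ puts the strategy's payoff in the form \eqref{eqn:static}, so $\mathcal{V}^2\subseteq\mathcal{V}^1$. Also $D$ is divisible, and the proof of $\mathcal{V}^1\subseteq\mathcal{V}^2$ in the appendix uses only divisibility and regularity.

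\subsection{State-Independent Preferences}\label{sec:independent}

Our bet makes the sender's utility depend on the state. The proof in \cite{kobayashi} shows that, under prior independence under certainty, a failure of divisibility can also be exploited by a sender who cares only about the action. This too has a short proof.

Take $p,k,\ell,r,b$ as in the proof of $3\implies1$, and use $(k,\one-k)$ as the first experiment. After $k$, send a signal with likelihood $\ell$ and otherwise reveal the state. After $\one-k$, reveal the state. By the axiom, every revealing history ends with beliefs $(\delta_\theta,D_p(\delta_\theta))$ for some $\theta$. The remaining history ends with $(r,b)$.

The inverse of $D_p$ is continuous on the compact set $D_p(\Delta(\Theta))$. By the Tietze extension theorem, it extends to a continuous $g:\Delta(\Theta)\to\mathbb{R}^\Theta$ with $g(b)\neq r$. This inequality is automatic if $b$ is in the range of $D_p$, and otherwise we prescribe $g(b)$ before extending. Let $A=\Delta(\Theta)$ and $u(a,\theta)=-\|a-\delta_\theta\|^2$, so that the receiver reports her belief, and let
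\[
  v(a,\theta)=\langle g(b)-r,\ g(a)-p\rangle .
\]
Since Bayesian posteriors average to $p$, every single experiment pays zero, while the dynamic strategy pays $\langle p,k\ell\rangle\,\|g(b)-r\|^2>0$.

\appendix

\section{Proofs and Lemmas}\label{app:proofs}

\subsection{Preliminary Result}

\begin{lem}\label{lem:boundary}
Let $D$ be regular and divisible, let $p\in\Delta^\circ(\Theta)$, and let $k,\ell\in\mathbb{R}_+^\Theta$ satisfy $k\ell\neq0$. Then \eqref{eqn:divisible} holds if $k$ is strictly positive or if $D$ is continuous in the prior.
\end{lem}

\begin{proof}
If $k$ is strictly positive, then $U(p,k)$ has full support, so $D_p$ and $D_{U(p,k)}$ are both continuous. Apply \eqref{eqn:divisible} to $k$ and $\ell+\varepsilon\one$, and let $\varepsilon\downarrow0$.

For general $k$, the first case gives
\[
  U\bigl(U(p,k+\varepsilon\one),\ell\bigr)=U\bigl(p,(k+\varepsilon\one)\ell\bigr).
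\]
As $\varepsilon\downarrow0$, continuity of $D_p$ sends the right side to $U(p,k\ell)$ and sends $U(p,k+\varepsilon\one)$ to $U(p,k)$. Non-decreasing support gives $\langle U(p,k),\ell\rangle>0$, so continuity in the prior sends the left side to $U(U(p,k),\ell)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bet}}

By injectivity, at most one belief $x_0$ has $D_p(x_0)=b$, and it differs from $r$. Choose a bet $w\in\mathbb{R}^\Theta$ with
\[
  \langle w,r\rangle>0>\langle w,x_0\rangle,
\]
for instance $w=\delta_\theta-c\one$, where $\theta$ and $c$ satisfy $r(\theta)>c>x_0(\theta)$. If there is no such $x_0$, take $w=\one$.

Let $F$ be the finite set of the receiver's final beliefs other than $b$ under the given strategy, and put
\[
  K:=F\cup\{D_p(x):x\in\Delta(\Theta),\ \langle w,x\rangle\geq0\}.
\]
This set is nonempty and compact, and it does not contain $b$. The continuous function $h(y):=\max_\theta\,[\,b(\theta)-y(\theta)\,]$ is zero at $b$ and positive at every other belief. We can therefore choose $\eta$ with $0<\eta<\min_Kh$.

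Let $A=\Theta\cup\{*\}$, with utilities
\[
\begin{aligned}
  u(*,\theta)&=\eta, &\qquad v(*,\theta)&=w(\theta),\\
  u(a,\theta)&=b(a)-\delta_\theta(a), &\qquad v(a,\theta)&=0 \qquad\text{for } a\in\Theta.
\end{aligned}
\]
At belief $y$, the receiver gets $\eta$ from $*$ and $h(y)$ from her best alternative. Hence she takes $*$ at $b$, and never takes it at a belief in $K$.

Suppose that, after a single experiment, she takes $*$ when the Bayesian posterior is $x$. Then $D_p(x)\notin K$, so the sender expects $\langle w,x\rangle<0$. Every single experiment thus pays at most zero. Under the dynamic strategy she takes $*$ exactly when her final belief is $b$. The sender's payoff is the probability of that event times $\langle w,r\rangle$, which is positive.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{\(1\implies 2\)}

By Lemma \ref{lem:boundary}, the receiver's final belief after any history is $U(p,k\ell)=D_p(r)$, where $r$ is the sender's final belief. The sender's beliefs average to $p$, so every dynamic payoff has the form \eqref{eqn:static}. Conversely, by the same lemma with $k=\one$, preceding a single experiment with an uninformative one leaves its payoff unchanged.

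\subsubsection*{\(2\implies 3\)}

Equal sets have equal suprema.

\subsubsection*{\(3\implies 1\)}

It suffices to prove the last sentence of the theorem. Let $D$ be regular and not divisible. Then there are $p\in\Delta^\circ(\Theta)$ and strictly positive $k,\ell$ such that
\[
  b:=U\bigl(U(p,k),\ell\bigr)\neq D_p(r),\qquad\text{where } r:=\frac{pk\ell}{\langle p,k\ell\rangle}.
\]
Rescale $k$ and $\ell$ so that all their coordinates lie in $(0,1)$.

Use $(k,\one-k)$ as the first experiment. After either signal, the receiver's belief $x$ has full support. Injectivity of $D_x$ then implies that $U(x,m)=U(x,m')$ only if $m$ and $m'$ are proportional. Choose the second experiment as follows.
\begin{itemize}
  \item After $k$, use $(\ell,\one-\ell)$. The signal $\ell$ leads the receiver to $b$ and the sender to $r$. If $\one-\ell$ also leads the receiver to $b$, it is proportional to $\ell$, so it also leads the sender to $r$.
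  \item After $\one-k$, use the uninformative experiment, unless it leads the receiver to $b$. In that case reveal the state. No $\delta_\theta$ is proportional to $\one$, so she does not reach $b$.
\end{itemize}
The receiver's final belief is $b$ with positive probability, and whenever it is, the Bayesian posterior is $r$. So $r$ is the distribution of the state conditional on $b$, and Lemma \ref{lem:bet} provides the required environment.\ \rule{0.5em}{0.5em}

\end{document}
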